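\documentclass[12pt,twoside]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{defn}[thm]{{\sc Definition}}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}

\title[Homeomorphic minimal threefolds]
{A terminal Calabi--Yau threefold homeomorphic to a canonically
polarized manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We construct a factorial terminal Calabi--Yau threefold which is
 homeomorphic to a smooth simply connected threefold with ample
 canonical bundle. The latter is also diffeomorphic to a smooth
 Moishezon threefold with trivial canonical bundle. Consequently, a
 closed Einstein manifold of negative scalar curvature can be
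 homeomorphic to a non-collapsed limit of Ricci-flat manifolds.
\end{abstract}

\maketitle

\section{Introduction}
 In this paper the term {\itshape Calabi--Yau} has the meaning which is
 natural in the theory of minimal models.
\begin{defn}
 A Calabi--Yau threefold is a normal complex projective threefold $X$
 with at most terminal singularities such that $K_X \sim 0$ and
 $H^1(X,\OO_X) = H^2(X,\OO_X) = 0$. A smooth projective variety is
 canonically polarized if its canonical bundle is ample.
\end{defn}

\noindent
 Does the topology of a variety determine the sign of its canonical
 class? This is the K\"{a}hler case of a question of Besse on the sign
 of the Einstein constant \cite[p.~19]{besse}. Catanese and LeBrun
 \cite{catanese-lebrun} found Fano manifolds diffeomorphic to
 canonically polarized ones in every even dimension at least four.
 Their examples are products of surfaces; see \cite{lebrun-li} for
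 further examples. For the sign zero, Oguiso and Peternell
 \cite{oguiso-peternell} and Li \cite{li} obtained obstructions. For
 instance, no projective fourfold of general type is homeomorphic to
 the Hilbert square of a K3 surface \cite{oguiso-peternell}. The
 diffeomorphic threefolds of different Kodaira dimensions constructed
 by R\u{a}sdeaconu \cite{rasdeaconu} do not include the pair $(0,3)$.

 We show that topology does not distinguish a trivial canonical class
 from an ample one among minimal threefolds, even if they are simply
 connected and have Picard number one.

\begin{thm}\label{main}
 Let $Y \subset \PP(1,2,2,2,3,3,3)$ be the intersection of three
 general hypersurfaces of degree six. Let $X \subset \PP(1,1,1,2,5)$,
 with coordinates $(x_0,x_1,x_2,y,z)$, be the hypersurface
$$
 z^2 = y^5 + x_0^4y^3 + x_0^8x_1x_2 + x_0(x_1^9 + x_2^9).
$$
\begin{enumerate}
 \item $Y$ is a simply connected canonically polarized threefold with
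       $b_2(Y) = 1$.
 \item $X$ is a factorial Calabi--Yau threefold with ten singular
       points. There is an orientation preserving homeomorphism
       $X \to Y$ which is a diffeomorphism away from these points.
 \item There is a smooth Moishezon threefold $Z$ with trivial canonical
       bundle and an orientation preserving diffeomorphism $Z \to Y$.
\end{enumerate}
\end{thm}

\noindent
 On this manifold the conclusion cannot be improved: one cannot remove
 the singular points in (2), or make $Z$ K\"{a}hler in (3).

\begin{thm}\label{main2}
 Every compact K\"{a}hler manifold homeomorphic to $Y$ is canonically
 polarized.
\end{thm}

\noindent
{\scshape Remark 1. \quad} Theorem \ref{main} settles the problem for
 minimal models and for Moishezon manifolds. We do not decide whether
 some {\itshape smooth projective} Calabi--Yau manifold is homeomorphic
 to a canonically polarized one.

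\noindent
{\scshape Remark 2. \quad} The tools are classical. Complete
 intersections were compared through the power sums of their degrees by
 Libgober and Wood \cite{libgober-wood}. Brieskorn \cite{brieskorn1}
 discovered that the singularities used here are topologically smooth,
 and Barthel and Dimca \cite{barthel-dimca} studied singular projective
 hypersurfaces which are topological manifolds. The description of a
 small resolution by surgery is due to Clemens \cite{clemens}. What we
 add is the coincidence of invariants in (2.2), together with two
 degenerations which remove the one remaining difference.

\medskip
\noindent
 For Einstein metrics, Theorem \ref{main} has the following
 consequence.

\begin{cor}\label{application}
 The closed $6$-manifold underlying $Y$ has the following properties:
\begin{enumerate}
 \item It carries an Einstein metric of negative scalar curvature.
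 \item The complement of ten points carries a Ricci-flat metric whose
       metric completion is homeomorphic to $Y$. This completion is a
       Gromov--Hausdorff limit of closed Ricci-flat $6$-manifolds of
       fixed volume.
\end{enumerate}
\end{cor}

\noindent
 Section 2 contains the proof of Theorem \ref{main}. Theorem
 \ref{main2} and Corollary \ref{application} are proved in Section 3.
 Homology and cohomology have integer coefficients.

\section{Proof of Theorem \ref{main}}

\noindent
(2.1) We shall use the following theorem of Wall
 \cite[Theorem 5]{wall}. {\itshape Let $M$ and $M'$ be closed, oriented,
 simply connected, smooth spin $6$-manifolds with torsion-free homology.
 If $b_3(M) = b_3(M')$, and some isomorphism $H^2(M) \cong H^2(M')$
 preserves the triple cup product and the pairing with $p_1$, then
 there is an orientation preserving diffeomorphism $M \to M'$.}
 We compute these invariants for weighted complete intersections.

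\begin{lem}\label{invariants}
 Let $V \subset \PP(w_0,\ldots,w_{c+3})$ be a smooth three-dimensional
 complete intersection of degrees $d_1,\ldots,d_c$. Assume that $\CC^*$
 acts freely on its punctured affine cone. Put $h = c_1(\OO_V(1))$ and
$$
 S_k = \sum_j d_j^k - \sum_i w_i^k .
$$
 Then $V$ is simply connected, its homology is torsion-free, and
 $H^2(V) = \ZZ h$. Moreover
$$
 h^3 = \frac{\prod d_j}{\prod w_i}, \qquad K_V = S_1h, \qquad
 p_1(V) = -S_2h^2,
$$
$$
 b_3(V) = 4 + \frac{S_1^3 + 3S_1S_2 + 2S_3}{6}\,h^3 .
$$
\end{lem}
\noindent
{\scshape Proof. \quad}
 The vertex of the cone is an isolated complete intersection
 singularity of dimension four. The link of such a singularity of
 dimension $m$ is $(m-2)$-connected \cite{hamm}. Thus the circle bundle
 over $V$ with Euler class $-h$ has $2$-connected total space. Its
 homotopy sequence gives $\pi_1(V) = 1$ and shows that
 $h : H_2(V) = \pi_2(V) \to \ZZ$ is an isomorphism. By the universal
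 coefficient theorem and Poincar\'{e} duality, there is no torsion in
 the homology of $V$.

 The value of $h^3$ is given by B\'{e}zout's theorem. By the Euler
 sequence and the normal bundle sequence,
$$
 [T_V] = \sum_i [\OO_V(w_i)] - \sum_j [\OO_V(d_j)] - [\OO_V].
$$
 Hence the $k$-th power sum of the Chern roots of $V$ is
 $s_k = -S_kh^k$. The remaining formulas follow from
$$
 c_1 = s_1, \quad p_1 = s_2, \quad 6c_3 = s_1^3 - 3s_1s_2 + 2s_3,
 \quad c_3 = 4 - b_3 .
$$
\qed

\medskip
\noindent
(2.2) The points of $\PP(1,2,2,2,3,3,3)$ with nontrivial stabilizer
 form two planes, and the linear system of sextics has no base point.
 Therefore $Y$ avoids both planes, and it is smooth by Bertini's
 theorem. In the same way, a general hypersurface $V_{10}$ of degree
 ten in $\PP(1,1,1,2,5)$ is smooth and avoids the two points with
 nontrivial stabilizer. Lemma \ref{invariants} gives
$$
\begin{array}{c|ccccc}
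        & h^3 & S_1 & S_2 & S_3 & b_3 \\ \hline
 V_{10} & 1 & 0 & 100-32 = 68 & 1000-136 = 864 & 292 \\
 Y      & 1 & 2 & 108-40 = 68 & 648-106 = 542  & 254
\end{array}
$$
 In particular $K_Y = 2h$ is ample, which proves Theorem \ref{main} (1).
 Both manifolds are spin, and both have $h^3 = 1$ and $p_1h = -68$.
 Their invariants differ only in that
\begin{equation}\label{difference}
 b_3(V_{10}) - b_3(Y) = 38 .
\end{equation}

\medskip
\noindent
(2.3) By an $A_m$ point we mean a germ isomorphic to
 $\{z^2 = uv + y^{m+1}\} \subset \CC^4$. An $A_1$ point is called a
 node.

\begin{lem}\label{singular}
 The singular locus of $X$ consists of one $A_2$ point $P_0$ and nine
 $A_4$ points $P_1,\ldots,P_9$.
\end{lem}
\noindent
{\scshape Proof. \quad}
 The equation contains $z^2$ and $y^5$, so $X$ avoids the two points
 with nontrivial stabilizer. Hence the singular points are the points
 of $X$ at which all partial derivatives vanish. They satisfy $z = 0$.

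 Suppose that $x_0 = 0$. The derivatives then vanish exactly when
 $y = z = x_1^9 + x_2^9 = 0$. This gives nine points, all in the chart
 $x_1 = 1$. In this chart put
$$
 u = x_0, \qquad v = 1 + x_2^9 + x_0^7x_2 + x_0^3y^3 .
$$
 Since $x_2 \ne 0$ at the nine points, $(u,v,y,z)$ are local coordinates
 there, and the equation becomes $z^2 = uv + y^5$.

 In the chart $x_0 = 1$ the equation is $z^2 = \varphi(y) + g(x_1,x_2)$,
 where
$$
 \varphi = y^3 + y^5, \qquad g = x_1x_2 + x_1^9 + x_2^9 .
$$
 A critical point of $g$ satisfies $x_2 = -9x_1^8$ and $x_1 = -9x_2^8$.
 If it is not the origin, then $s = x_1x_2$ satisfies $s^7 = 1/81$ and
 $g = 7s/9$. In this case $g^{14}$ is a positive real number. A nonzero
 critical point of $\varphi$ satisfies $y^2 = -3/5$ and
 $\varphi^2 = -108/3125$, so $\varphi^{14}$ is negative there.
 Consequently the origin is the only critical point of $\varphi + g$
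 with critical value zero. It is an $A_2$ point by the Morse lemma
 applied to $g$.
\qed

\begin{lem}[Brieskorn \cite{brieskorn1}]\label{link}
 The link of an $A_{2k}$ point is diffeomorphic to $S^5$. Its Milnor
 fibre $W$ has the homotopy type of a bouquet of $2k$ three-spheres,
 and the intersection form on $H_3(W)$ is unimodular.
\end{lem}
\noindent
{\scshape Proof. \quad}
 We use the results of \cite[\S\S 5--9]{milnor}. The link is simply
 connected, and $W$ is a bouquet of $2k$ three-spheres up to homotopy.
 The eigenvalues of the monodromy are the numbers $-\zeta$ with
 $\zeta^{2k+1} = 1$ and $\zeta \ne 1$. Thus its characteristic
 polynomial takes the value $\prod_{\zeta}(1+\zeta) = 1$ at $1$. It
 follows that the link is a homotopy sphere and that the intersection
 form is unimodular. Every smooth homotopy $5$-sphere is diffeomorphic
 to $S^5$ \cite{kervaire-milnor,smale}.
\qed

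\medskip
\noindent
(2.4) Choose disjoint small Milnor balls $B_j$ about the points $P_j$.
 Let $X^{\circ}$ be the complement of their interiors in $X$. It is a
 compact oriented smooth manifold bounded by ten copies of $S^5$.

\begin{lem}\label{key_lemma}
 Let $N$ be a smooth manifold obtained by attaching a $6$-disc to each
 boundary component of $X^{\circ}$. Then there is an orientation
 preserving diffeomorphism $N \to Y$.
\end{lem}
\noindent
{\scshape Proof. \quad}
 Take for $V_{10}$ a member close to $X$ of a general pencil through
 $X$. By Ehresmann's theorem, $V_{10}$ is diffeomorphic to the union of
 $X^{\circ}$ and the Milnor fibres $W_j$ of the points $P_j$. Therefore
$$
 V_{10} \cong N \,\#\, \widehat{W}_0 \,\#\, \cdots \,\#\, \widehat{W}_9,
$$
 where $\widehat{W}_j$ is the union of $W_j$ and a disc. By Lemma
 \ref{link}, each $\widehat{W}_j$ is $2$-connected, so it has no
 cohomology in degrees two and four. Hence $N$ is simply connected and
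 spin, has torsion-free homology, and has the same $H^2$, triple product
 and $p_1$ as $V_{10}$. By Lemma \ref{singular} and
 (\ref{difference}),
$$
 b_3(N) = b_3(V_{10}) - (2 + 9\cdot 4) = b_3(Y).
$$
 The assertion now follows from (2.2) and Wall's theorem.
\qed

\medskip
\noindent
(2.5) {\scshape Proof of Theorem \ref{main} (2). \quad}
 The points $P_j$ are isolated compound Du Val singularities. Thus $X$
 is normal and terminal \cite{reid}. Adjunction gives $K_X \sim 0$. The
 groups $H^1(X,\OO_X)$ and $H^2(X,\OO_X)$ vanish because the graded
 ring of $X$ is Cohen--Macaulay of dimension four.

 Let $U_j$ be the intersection of $X$ with the interior of a small
 Milnor ball about $P_j$, and put $U_j^* = U_j \setminus \{P_j\}$. Since
 $U_j$ is Stein and has depth three at $P_j$, we have
 $H^1(U_j^*,\OO) = 0$. So $\mathrm{Pic}(U_j^*)$ injects into
 $H^2(U_j^*) = H^2(S^5) = 0$. Hence every Weil divisor on $X$ is
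 Cartier.

 Finally, $X \cap B_j$ is homeomorphic to the cone over the link, by a
 map which is a diffeomorphism away from the vertex
 \cite[Theorem 2.10 and its proof]{milnor}. By Lemma \ref{link} this
 cone is a disc. We obtain a homeomorphism from $X$ onto a manifold $N$
 as in Lemma \ref{key_lemma}, which is a diffeomorphism away from the
 points $P_j$. We compose it with the diffeomorphism $N \to Y$.
\qed

\medskip
\noindent
(2.6) To construct $Z$, we replace each of these cones by a disc with
 a nonsingular complex structure.

\begin{lem}\label{disc}
 Let $\Phi_t$ be a holomorphic family of functions near a Milnor ball
 $B \subset \CC^4$ for $\Phi_0$, and let $\Phi_0$ define an $A_{2k}$
 point. Assume that for small $t \ne 0$ the critical points of $\Phi_t$
 in $B$ are nondegenerate, and that exactly $k$ of them have critical
 value zero. Then, for such $t$, every small resolution $\widetilde{W}$
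 of $\Phi_t^{-1}(0) \cap B$ is diffeomorphic to the $6$-disc.
\end{lem}
\noindent
{\scshape Proof. \quad}
 For $0 < |\eta| \ll 1$ the manifold $W = \Phi_t^{-1}(\eta) \cap B$ is a
 Milnor fibre of $\Phi_0$. The $k$ nodes give disjoint vanishing
 spheres $\delta_1,\ldots,\delta_k$ in $W$. The vanishing cycles of all
 critical points of $\Phi_t$, taken along a distinguished system of
 paths, form a basis of $H_3(W)$ \cite[Appendix]{brieskorn2}. Hence the
 $\delta_i$ are a basis of an isotropic direct summand $L$ of rank $k$.
 The intersection form is unimodular of rank $2k$, so the map
$$
 \psi : H_3(W) \to \ZZ^k, \qquad
 a \mapsto (a\cdot\delta_1,\ldots,a\cdot\delta_k),
$$
 is surjective with kernel $L$.

 Let $W^{\circ}$ be the complement of open tubular neighbourhoods of the
 $\delta_i$. It is simply connected, because the spheres have
 codimension three. The Thom isomorphism and the sequence of the pair
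 $(W,W^{\circ})$ give $H_4(W^{\circ}) = 0$ and an exact sequence
$$
 0 \to H_3(W^{\circ}) \to H_3(W) \xrightarrow{\ \psi\ } \ZZ^k
   \to H_2(W^{\circ}) \to 0 .
$$
 Thus $H_3(W^{\circ}) = L$ and $H_2(W^{\circ}) = 0$.

 The manifold $\widetilde{W}$ is the union of $W^{\circ}$ and tubular
 neighbourhoods $T_i$ of the $k$ exceptional curves. Each $T_i$ is a
 $4$-disc bundle over $S^2$. Its boundary is the link $S^3 \times S^2$
 of the node, and a generator of $H_3(\partial T_i)$ maps to
 $\pm\delta_i$ in $H_3(W^{\circ})$. By van Kampen's theorem,
 $\widetilde{W}$ is simply connected. The group $H_q(T_i,\partial T_i)$
 vanishes for $q \ne 4,6$, and the boundary map
 $H_4(T_i,\partial T_i) \to H_3(\partial T_i)$ is an isomorphism. Hence
$$
 H_4(\widetilde{W},W^{\circ}) \to H_3(W^{\circ}) = L
$$
 is an isomorphism, and $H_q(\widetilde{W}) = 0$ for $q = 2,3,4$. Since
 $\partial\widetilde{W} = S^5$ is connected, we also have
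 $H_5(\widetilde{W}) \cong H^1(\widetilde{W},\partial\widetilde{W}) = 0$.
 Therefore $\widetilde{W}$ is contractible. A compact contractible
 smooth $6$-manifold with simply connected boundary is a disc
 \cite{smale}.
\qed

\medskip
\noindent
(2.7) {\scshape Proof of Theorem \ref{main} (3). \quad}
 Let $X_t \subset \PP(1,1,1,2,5)$ be the zero locus of
$$
 \Phi_t = -z^2 + y(y^2 - tx_1^4)^2
 + x_0\left(x_1^9 + x_2^9 + x_0^7x_1x_2 + x_0^3y^3 + tx_0^5y^2\right).
$$
 Then $X_0 = X$. For small $t \ne 0$, the part of $X_t$ outside the
 interiors of the balls $B_j$ is smooth and diffeomorphic to
 $X^{\circ}$. We check the hypothesis of Lemma \ref{disc} in each ball.

 Let $j \ge 1$, and use the chart $x_1 = 1$. Put $u = x_0$, and let $v$
 be the expression in the last parentheses. As before, $(u,v,y,z)$ are
 coordinates on $B_j$, and
$$
 \Phi_t = -z^2 + uv + y(y^2-t)^2 .
$$
 The derivative with respect to $y$ is $(y^2-t)(5y^2-t)$. So there are
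 four critical points, all nondegenerate. The critical value is zero
 exactly at the two points with $y^2 = t$.

 On $B_0$ we use the chart $x_0 = 1$. There
$$
 \Phi_t \equiv -z^2 + x_1x_2 + ty^2 + y^3 + y^5
 \quad \bmod (x_1,x_2)^4 .
$$
 Since $B_0$ is small, all critical points in it satisfy
 $x_1 = x_2 = z = 0$ and $y(2t + 3y + 5y^3) = 0$. There are two of them,
 and both are nondegenerate. One is $y = 0$, with critical value zero.
 The other is $y = -2t/3 + O(t^3)$, with critical value
 $4t^3/27 + O(t^5) \ne 0$.

 Thus the singular locus of $X_t$ consists of $19$ nodes. Let
 $Z \to X_t$ be a small resolution in the analytic category. Then $Z$ is
 a Moishezon manifold. Its canonical bundle is trivial, because
 $K_{X_t} \sim 0$ and no divisor is contracted. By Lemma \ref{disc}, $Z$
 is the union of $X^{\circ}$ and ten discs, and Lemma \ref{key_lemma}
 completes the proof.
\qed

\section{K\"{a}hler structures and Einstein metrics}

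\noindent
(3.1) Let $V$ be a compact K\"{a}hler manifold homeomorphic to $Y$.
 Since $V$ is simply connected and $b_2(V) = 1$, we have
 $h^1(\OO_V) = h^2(\OO_V) = 0$. So $V$ is projective and
 $\mathrm{Pic}(V) = H^2(V) = \ZZ H$, where $H$ is ample and $H^3 = 1$.
 The Stiefel--Whitney classes and the rational Pontryagin classes are
 topological invariants, the latter by Novikov \cite{novikov}. Hence
 $p_1(V) = -68H^2$, and there is an integer $k$ such that
\begin{equation}\label{chern}
 K_V = 2kH, \qquad
 c_2(V)H = \tfrac{1}{2}\left(K_V^2 - p_1(V)\right)H = 2k^2 + 34 .
\end{equation}
 Theorem \ref{main2} asserts that $k > 0$. The proof has two steps:
\begin{description}
 \item[Step 1] $k \ge 0$.
 \item[Step 2] If $k = 0$, then $b_3(V) = 292$.
\end{description}
 These suffice, because $b_3(Y) = 254$. The identification of $V$ in
 Step 2 belongs to the known classification of polarized Calabi--Yau
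 threefolds of small degree (see \cite{oguiso}). We include the short
 argument.

\medskip
\noindent
(3.2) {\scshape Step 1. \quad}
 If $k < 0$, then $\chi(\OO_V) = 1$ by Kodaira vanishing. On the other
 hand, (\ref{chern}) and the Riemann--Roch theorem give
$$
 \chi(\OO_V) = -\frac{K_Vc_2(V)}{24} = -\frac{k(k^2+17)}{6} \ge 3 .
$$
 So this case does not occur.

\medskip
\noindent
(3.3) {\scshape Step 2. \quad}
 Assume that $k = 0$. By Kodaira vanishing, Serre duality and (3.1),
\begin{equation}\label{vanishing}
 H^1(V,mH) = H^2(V,mH) = 0 \qquad (m \in \ZZ).
\end{equation}
 Moreover $h^0(V,H) = 1/6 + 34/12 = 3$. Let $s_0,s_1,s_2$ be a general
 basis of $H^0(V,H)$, and put $R = \bigoplus_m H^0(V,mH)$. Every member
 of $|H|$ is integral, because $H$ generates the Picard group. Hence
 $C = \{s_1 = s_2 = 0\}$ is a Cohen--Macaulay curve. It is integral,
 because $H \cdot C = 1$. The Koszul complex and (\ref{vanishing}) give
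$$
 R/(s_1,s_2) \cong \bigoplus_m H^0(C,mH|_C).
$$
 In particular $s_0$ does not vanish identically on $C$, and its zero
 scheme on $C$ is one reduced point $P$. This is the only base point of
 $|H|$, and $s_0,s_1,s_2$ are local coordinates there. By Bertini's
 theorem, $C$ is smooth.

 Adjunction gives $K_C \sim 2P$. So $C$ has genus two and $P$ is a
 Weierstrass point. Therefore $R/(s_1,s_2)$ is generated by $s_0$ and
 elements $y,z$ of degrees $2,5$, subject to one relation of degree ten
 which is congruent to $z^2 - y^5$ modulo $s_0$. It follows that the
 four-dimensional domain $R$ has five generators, of degrees
 $1,1,1,2,5$. Thus $V$ is a hypersurface in $\PP(1,1,1,2,5)$, and its
 equation reduces to the above relation modulo $(s_1,s_2)$. This
 equation has degree ten and contains $z^2$ and $y^5$. By Lemma
 \ref{invariants}, $b_3(V) = 292$. This proves Theorem \ref{main2}.
\qed

\medskip
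\noindent
(3.4) {\scshape Proof of Corollary \ref{application}. \quad}
 A canonically polarized manifold has a K\"{a}hler--Einstein metric of
 negative scalar curvature \cite{aubin,yau}. This gives (1).

 For (2) we use the following known result. Consider a flat polarized
 family over a disc with trivial relative canonical bundle. Suppose that
 the central fibre has canonical singularities and that the other
 fibres are smooth. Then the regular locus of the central fibre has a
 Ricci-flat K\"{a}hler metric in the polarization class \cite{egz}. The
 Ricci-flat metrics of the smooth fibres, taken in the polarization
 class, converge in the Gromov--Hausdorff sense to its metric completion
 \cite{rong-zhang}. This completion is homeomorphic to the central fibre
 \cite{donaldson-sun,zhang}.

 We apply this to a general pencil of hypersurfaces of degree ten
 through $X$, polarized by $\OO(10)$. The smooth members all have the
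 same volume. By Theorem \ref{main} (2), $X$ is homeomorphic to $Y$ and
 its regular locus is diffeomorphic to the complement of ten points in
 $Y$.
\qed

\end{document}
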